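\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.\ }}{\hfill$\Box$\par\medskip}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

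\begin{document}

\title{Slater Determinants of Maximal Overlap and Eigenstate Thermalization in Periodic Free-Fermion Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benoist, Jak\v{s}i\'c, Pillet,
Szczepanek, and Vogel on the energy eigenstates of nearest-neighbour free
fermions on $(\ZZ/L\ZZ)^d$. In any $N$-particle eigenstate, the number of
particles in a region of volume fraction $\mu$ has mean square deviation
from $N\mu$ at most $8N\mu(1-\mu)L^{d-1}$. The original proof bounds the
multiplicities of one-particle gaps by Mann's theorem and a graph count.
The present proof uses no number theory. A maximal-overlap argument,
adapted from work of Parekh, reduces the problem to the time evolution of a
single Slater determinant. For such a state the estimate follows from the
Cauchy--Schwarz inequality and the fact that a sine takes each value at
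most twice per period. The constant does not depend on the dimension, and
the argument also covers dispersion relations for which the bound on gap
multiplicities is false.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the spatial distribution of free fermions in an energy
eigenstate on a discrete torus. Macroscopic equilibrium, in the sense
of Goldstein et al.~\cite{GLMTZ} and Tasaki~\cite{Tasaki2016}, requires
each large region to contain nearly its proportional share of the
particles. The energy levels are highly degenerate, so a typical
eigenstate is not a Slater determinant, and the difficulty is to control
all the vectors of an eigenspace at once. Rigorous results for chains were
obtained by Shiraishi and Tasaki~\cite{ST} and by Tasaki~\cite{Tasaki2025}.
Roos et al.~\cite{Roos} treated all eigenstates of a chain of prime
length. The method of Hara and Koike~\cite{HK} applies to cubic regions in
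any dimension. Both of these eigenstate bounds contain logarithmic factors.

The sharp bound is due to Benoist, Jak\v{s}i\'c, Pillet, Szczepanek, and
Vogel~\cite{BJPSV}, whose notation we largely adopt. Let $N_\Gamma$ count
the particles in a set $\Gamma\subset(\ZZ/L\ZZ)^d$, and put
$\mu=|\Gamma|/L^d$. They show that
\begin{equation}
\label{eq:intro}
\left\langle\varphi,(N_\Gamma-N\mu)^2\varphi\right\rangle
\leq C_dN\mu(1-\mu)L^{d-1}
\end{equation}
for all normalized $N$-particle eigenstates $\varphi$, and that the order
$NL^{d-1}$ is attained. Their proof rests on the resonance bound
\begin{equation}
\label{eq:resonance}
\sup_{\Delta\neq0}
\#\{(\bk,\bq):\varepsilon(\bk)-\varepsilon(\bq)=\Delta\}
\leq R_dL^{d-1}
\end{equation}
for the one-particle energies $\varepsilon(\bk)$. To obtain
\eqref{eq:resonance}, they split a vanishing sum of $8d$ roots of unity
into minimal blocks, apply Mann's theorem~\cite{Mann} to each block, and
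count the components of a graph built on the blocks. The case $\Delta=0$ is
handled by a further argument.

In this paper we prove \eqref{eq:intro}, with $C_d=8$, without using
\eqref{eq:resonance}. There are two steps. First, we take the eigenstate of
a given energy with the largest fluctuation, and a Slater determinant
$\Psi$ whose overlap with it is maximal. Differentiating the maximality
condition twice shows that the fluctuation in the eigenstate is at most
twice the time-averaged fluctuation along the orbit of $\Psi$. Second, we
estimate this time average. It depends only on the one-particle density
matrix of $\Psi$, and the Cauchy--Schwarz inequality reduces it to counting
the solutions $\bq$ of $\varepsilon(\bq+\br)=\varepsilon(\bq)+\Delta$ for a
\emph{fixed} $\br\neq0$ and the solutions of $\varepsilon(\bq)=e$. Both
counts are immediate, and $\Delta=0$ plays no special role.

The idea of the first step comes from Parekh's work~\cite{Parekh} on
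approximation algorithms for quartic fermionic Hamiltonians. He compares a
top eigenvector with the Gaussian state of maximal overlap by a second
variation, and deduces that Gaussian states achieve half of the largest
eigenvalue of a sum of squares of quadratic Hamiltonians. Our
Lemma~\ref{lem:overlap} is a reduced form of \cite[Lemma~3.1]{Parekh} at
fixed particle number, and we prove it in full. Determinants of maximal
overlap are also a classical tool of quantum chemistry; see~\cite{KS}.

In the second step, the count at fixed $\br$ is taken from the proof of
\cite[Theorem~3.2]{BJPSV}, which adapts~\cite{HK}. It is combined with
Parseval's identity, for $\Delta=0$, in \cite[Lemma~5.2]{BJPSV}. Estimates
of one-particle densities in mean square over time are familiar from the
theory of Strichartz inequalities for orthonormal systems;
compare~\cite{Nakamura}. Our contribution is the observation that the
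maximal-overlap argument is compatible with the free dynamics, and that
the elementary counts then suffice for the sharp bound.

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:main}
states the theorem. The two steps of the proof occupy
Sections~\ref{sec:reduction} and~\ref{sec:proof}, which rely on no outside
results. In Section~\ref{sec:extensions} we record what the same proof
gives for other Hamiltonians and observables.

\section{The Periodic Free-Fermion Model}
\label{sec:model}

Let $\Lambda=(\ZZ/L\ZZ)^d$, $V=L^d$, and $\mathfrak h=\ell^2(\Lambda)$.
Inner products are linear in the second argument. We work in
$\mathcal H_N=\wedge^N\mathfrak h$, where $0<N<V$. A \emph{Slater
determinant} is a unit vector $f_1\wedge\cdots\wedge f_N$ with orthonormal
$f_1,\ldots,f_N\in\mathfrak h$. The set $\mathcal S_N$ of Slater
determinants is compact, spans $\mathcal H_N$, and is invariant under
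multiplication by phases. By the Gram--Schmidt procedure, the wedge product
of any $N$ vectors is a scalar multiple of an element of $\mathcal S_N$.

The second quantization of an operator $s$ on $\mathfrak h$ acts on
$\mathcal H_N$ by
\[
\dG(s)(f_1\wedge\cdots\wedge f_N)
=\sum_{j=1}^Nf_1\wedge\cdots\wedge sf_j\wedge\cdots\wedge f_N,
\]
so that
\begin{equation}
\label{eq:exp}
\e^{z\,\dG(s)}(f_1\wedge\cdots\wedge f_N)
=\e^{zs}f_1\wedge\cdots\wedge\e^{zs}f_N,
\qquad z\in\mathbb C.
\end{equation}

The Hamiltonian, denoted by $H_0^{\rm fF}$ in~\cite{BJPSV}, is $H=\dG(h)$,
where
\[
(hf)(\bx)=-\sum_{\nu=1}^d
\bigl(f(\bx+\mathbf e_\nu)+f(\bx-\mathbf e_\nu)\bigr).
\]
Let $K=\frac{2\pi}L\{0,\ldots,L-1\}^d$, with addition modulo $2\pi$. The
plane waves $u_\bk(\bx)=V^{-1/2}\e^{\ii\bk\cdot\bx}$, $\bk\in K$, form an
orthonormal eigenbasis of $h$, with eigenvalues
\[
\varepsilon(\bk)=-2\sum_{\nu=1}^d\cos k_\nu.
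\]
We write $s_{\bk\bq}=\langle u_\bk,su_\bq\rangle$ for matrix elements in
this basis, and $P_e$ for the orthogonal projection onto $\ker(h-e)$.

Given $\Gamma\subset\Lambda$, put $\mu=|\Gamma|/V$ and
$N_\Gamma=\dG(\mathbf 1_\Gamma)$. Let $b$ be multiplication by
$\mathbf 1_\Gamma-\mu$. Then
\[
B:=N_\Gamma-N\mu=\dG(b),
\qquad
b_{\bk\bq}=\widehat b(\bk-\bq),
\qquad
\widehat b(\br)=\frac1V\sum_{\bx\in\Lambda}
(\mathbf 1_\Gamma(\bx)-\mu)\e^{-\ii\br\cdot\bx}.
\]
The function $\mathbf 1_\Gamma-\mu$ has mean zero and mean square
$\mu(1-\mu)$. Hence, for all $\bq\in K$,
\begin{equation}
\label{eq:parseval}
\widehat b(0)=0,
\qquad
\|bu_\bq\|^2=\sum_{\br\in K}|\widehat b(\br)|^2=\mu(1-\mu).
\end{equation}
For $\eta>0$ we set
$P_{{\rm neq},\eta}=\mathbf 1_{\{|N_\Gamma/N-\mu|>\eta\}}$.

Finally, $\MM\,F(t)=\lim_{T\to\infty}T^{-1}\int_0^TF(t)\,\mathrm dt$
denotes the time average. We apply it only to finite sums
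$F(t)=\sum_\omega\e^{\ii\omega t}v_\omega$, with distinct real frequencies
and scalar or vector coefficients, and to their squared norms. For these,
\begin{equation}
\label{eq:mean}
\MM\,F(t)=v_0,
\qquad
\MM\,\|F(t)\|^2=\sum_\omega\|v_\omega\|^2.
\end{equation}

\section{Main Result}
\label{sec:main}

The following is \cite[Theorem~3.3]{BJPSV}, with the constant $C_d$ of that
theorem replaced by $8$.

\begin{theorem}
\label{thm:main}
Let $d\geq1$, $0<N<L^d$, and $\Gamma\subset\Lambda$ be arbitrary. If
$\varphi\in\mathcal H_N$ is a normalized eigenstate of $H$, then
\[
\left\langle\varphi,(N_\Gamma-N\mu)^2\varphi\right\rangle
\leq8N\mu(1-\mu)L^{d-1},
\]
and for all $\eta>0$,
\[
\|P_{{\rm neq},\eta}\varphi\|^2
\leq\frac{8\mu(1-\mu)L^{d-1}}{N\eta^2}.
\]
\end{theorem}

\begin{remark}
The examples of \cite[Section~6]{BJPSV} show that the order $NL^{d-1}$
cannot be lowered. We have not tried to optimize the constant. The
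resonance bound \eqref{eq:resonance} is of independent interest, and it is
neither used nor reproved here. $\diamond$
\end{remark}

\section{Reduction to Slater Determinants}
\label{sec:reduction}

In this section we use only that $H=\dG(h)$ and $B=\dG(b)$ with $h$ and $b$
self-adjoint.

\begin{theorem}
\label{thm:reduction}
If $\varphi\in\mathcal H_N$ is a normalized eigenstate of $H$, then
\[
\|B\varphi\|^2
\leq2\sup_{\Psi\in\mathcal S_N}\MM\,\|B\e^{-\ii tH}\Psi\|^2.
\]
\end{theorem}

\subsection{Determinants of maximal overlap}

For a unit vector $\varphi\in\mathcal H_N$, let
\[
\alpha=\max_{\Phi\in\mathcal S_N}|\langle\varphi,\Phi\rangle|.
\]
Since $\mathcal S_N$ is compact and spans $\mathcal H_N$, the maximum
exists and is positive. After adjusting a phase, we obtain a
$\Psi\in\mathcal S_N$ with $\langle\varphi,\Psi\rangle=\alpha$.

\begin{lemma}
\label{lem:overlap}
Any $\Psi\in\mathcal S_N$ with $\langle\varphi,\Psi\rangle=\alpha$ satisfies
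\[
\re\langle\varphi,B^2\Psi\rangle\leq2\alpha\|B\Psi\|^2.
\]
\end{lemma}

\begin{pf}
By \eqref{eq:exp}, $\e^{sB}\Psi$ is a multiple of a Slater determinant for
each $s\in\RR$. The smooth function
\[
G(s)=\alpha^2\|\e^{sB}\Psi\|^2-|\langle\varphi,\e^{sB}\Psi\rangle|^2
\]
is therefore nonnegative, and $G(0)=0$. Thus
\[
0\leq G''(0)
=4\alpha^2\|B\Psi\|^2-2|\langle\varphi,B\Psi\rangle|^2
-2\alpha\re\langle\varphi,B^2\Psi\rangle.
\]
Drop the middle term and divide by $2\alpha$.
\end{pf}

\subsection{Averaging over the orbit}

\begin{pf}[Proof of Theorem~\ref{thm:reduction}]
Let $\Pi$ be the projection onto the eigenspace of $H$ in $\mathcal H_N$
that contains $\varphi$, and let $E$ be its energy. We may assume that
$\varphi$ maximizes $\|B\varphi\|$ among the unit vectors of $\Ran\Pi$.
It is then an eigenvector of $\Pi B^2\Pi$:
\[
\Pi B^2\varphi=\lambda\varphi,
\qquad
\lambda=\|B\varphi\|^2.
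\]
Choose $\Psi\in\mathcal S_N$ with $\langle\varphi,\Psi\rangle=\alpha$ and
set $\Psi_t=\e^{-\ii t(H-E)}\Psi$. By \eqref{eq:exp}, $\Psi_t$ is a Slater
determinant, and $\langle\varphi,\Psi_t\rangle=\alpha$ because
$H\varphi=E\varphi$. So Lemma~\ref{lem:overlap} applies to $\Psi_t$ at
every time $t$. Since $\MM\,\Psi_t=\Pi\Psi$, we find
\[
\lambda\alpha
=\re\langle\varphi,B^2\Pi\Psi\rangle
=\MM\re\langle\varphi,B^2\Psi_t\rangle
\leq2\alpha\,\MM\,\|B\Psi_t\|^2.
\]
Division by $\alpha$ completes the proof.
\end{pf}

\section{Proof of the Main Theorem}
\label{sec:proof}

The time average in Theorem~\ref{thm:reduction} is controlled by the two
one-particle quantities
\begin{equation}
\label{eq:kappa}
\kappa_1=\max_{\Delta\in\RR}
\sum_{\varepsilon(\bk)-\varepsilon(\bq)=\Delta}|b_{\bk\bq}|^2,
\qquad
\kappa_2=\max_{e\in\RR}\|bP_e\|^2.
\end{equation}

\subsection{Fluctuations in a Slater determinant}

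\begin{lemma}
\label{lem:slater}
For all $\Psi\in\mathcal S_N$,
\[
\MM\,\|B\e^{-\ii tH}\Psi\|^2\leq N(\kappa_1+\kappa_2).
\]
\end{lemma}

\begin{pf}
Write $\Psi=f_1\wedge\cdots\wedge f_N$ with orthonormal $f_j$, and let
$\gamma$ be the orthogonal projection onto their span. Splitting $bf_j$
into $\gamma bf_j$ and $(1-\gamma)bf_j$ gives
\[
B\Psi=\tr(b\gamma)\Psi
+\sum_{j=1}^Nf_1\wedge\cdots\wedge(1-\gamma)bf_j\wedge\cdots\wedge f_N.
\]
The $N+1$ terms on the right are mutually orthogonal, since the mode $f_j$
is empty in the $j$th summand and occupied in all the other terms. Hence
$\|B\Psi\|^2\leq|\tr(b\gamma)|^2+\sum_j\|bf_j\|^2$. Applied to the Slater
determinant $\e^{-\ii tH}\Psi$, this inequality reads
\[
\|B\e^{-\ii tH}\Psi\|^2
\leq
\Bigl|\sum_{\bk,\bq}\e^{\ii t(\varepsilon(\bk)-\varepsilon(\bq))}
b_{\bk\bq}\gamma_{\bq\bk}\Bigr|^2
+\sum_{j=1}^N\Bigl\|\sum_e\e^{-\ii te}\,bP_ef_j\Bigr\|^2.
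\]
By \eqref{eq:mean} and the Cauchy--Schwarz inequality, the first term has
time average
\[
\sum_\Delta\Bigl|\sum_{\varepsilon(\bk)-\varepsilon(\bq)=\Delta}
b_{\bk\bq}\gamma_{\bq\bk}\Bigr|^2
\leq\kappa_1\sum_{\bk,\bq}|\gamma_{\bq\bk}|^2
=\kappa_1\tr\gamma^2=\kappa_1N.
\]
The second term has time average
\[
\sum_{j,e}\|bP_ef_j\|^2\leq\kappa_2\sum_{j,e}\|P_ef_j\|^2=\kappa_2N.
\]
Adding the two bounds proves the lemma.
\end{pf}

\subsection{The one-particle estimate}

\begin{lemma}
\label{lem:count}
Both $\kappa_1$ and $\kappa_2$ are at most $2\mu(1-\mu)L^{d-1}$.
\end{lemma}

\begin{pf}
Let $\br\in K\setminus\{0\}$, and pick $\nu$ with $0<r_\nu<2\pi$. As a
function of $q_\nu$, with the other coordinates of $\bq$ held fixed,
\[
\varepsilon(\bq+\br)-\varepsilon(\bq)
=4\sin(r_\nu/2)\sin(q_\nu+r_\nu/2)+\text{const}
\]
takes each value at most twice, because $\sin(r_\nu/2)\neq0$. So
$\varepsilon(\bq+\br)-\varepsilon(\bq)=\Delta$ has at most $2L^{d-1}$
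solutions $\bq\in K$, whatever the value of $\Delta$. By
\eqref{eq:parseval},
\[
\kappa_1\leq2L^{d-1}\sum_{\br\neq0}|\widehat b(\br)|^2
=2\mu(1-\mu)L^{d-1}.
\]
Likewise $\varepsilon(\bq)=-2\cos q_1+\text{const}$ takes each value at most
twice as a function of $q_1$, so $\varepsilon(\bq)=e$ has at most
$2L^{d-1}$ solutions. Bounding the operator norm by the Hilbert--Schmidt
norm and using \eqref{eq:parseval} again, we get
\[
\|bP_e\|^2\leq\sum_{\varepsilon(\bq)=e}\|bu_\bq\|^2
\leq2\mu(1-\mu)L^{d-1},
\]
which is the bound on $\kappa_2$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:slater}
and~\ref{lem:count} give
\[
\left\langle\varphi,(N_\Gamma-N\mu)^2\varphi\right\rangle
=\|B\varphi\|^2
\leq2N(\kappa_1+\kappa_2)
\leq8N\mu(1-\mu)L^{d-1}.
\]
The second assertion holds because
$P_{{\rm neq},\eta}\leq B^2/(N\eta)^2$.
\end{pf}

\section{Extensions}
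\label{sec:extensions}

The particular form of $h$ and $b$ entered only through
Lemma~\ref{lem:count}. The proof therefore yields two more general
statements.

\subsection{Quadratic observables}

\begin{proposition}
\label{prop:general}
Let $h$ and $b$ be self-adjoint operators on a finite-dimensional Hilbert
space $\mathfrak h$, and define $\kappa_1,\kappa_2$ by \eqref{eq:kappa}
using an orthonormal eigenbasis of $h$. If $\varphi\in\wedge^N\mathfrak h$
is a normalized eigenstate of $\dG(h)$, then
\[
\|\dG(b)\varphi\|^2\leq2N(\kappa_1+\kappa_2).
\]
\end{proposition}

\begin{pf}
Combine Theorem~\ref{thm:reduction} with Lemma~\ref{lem:slater}. Their
proofs apply without change.
\end{pf}

\subsection{Other dispersion relations}

Let $\mathfrak h=\ell^2(\Lambda)$ again, and define $h$ by
$hu_\bk=\varepsilon(\bk)u_\bk$ for an arbitrary function
$\varepsilon:K\to\RR$.

\begin{proposition}
\label{prop:dispersion}
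Suppose that $\varepsilon$, and each of the functions
$\bq\mapsto\varepsilon(\bq+\br)-\varepsilon(\bq)$ with $\br\neq0$, takes no
value more than $m$ times. Then, for all $\Gamma\subset\Lambda$ and all
normalized eigenstates $\varphi\in\mathcal H_N$ of $\dG(h)$,
\[
\left\langle\varphi,(N_\Gamma-N\mu)^2\varphi\right\rangle
\leq4mN\mu(1-\mu).
\]
\end{proposition}

\begin{pf}
The two estimates in the proof of Lemma~\ref{lem:count} hold with $m$ in
place of $2L^{d-1}$. Thus $\kappa_1,\kappa_2\leq m\mu(1-\mu)$, and
Proposition~\ref{prop:general} applies.
\end{pf}

For example, $m=2L^{d-1}$ is admissible for
$\varepsilon(\bk)=-2\sum_\nu t_\nu\cos(k_\nu-\theta_\nu)$ with real
$\theta_\nu$ and real $t_\nu\neq0$, by the count in
Lemma~\ref{lem:count}. Theorem~\ref{thm:main} thus remains true, with the
same constant, for anisotropic hopping and arbitrary magnetic fluxes
through the cycles of the torus.

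\begin{remark}
The variance bound can hold when \eqref{eq:resonance} fails. Take $d=1$ and
$\varepsilon(2\pi j/L)=j^2$ for integers $-L/2<j\leq L/2$. For fixed
$r\neq0$, the difference $\delta$ between the labels of $q+r$ and $q$ has
two possible values, both nonzero. For each of them,
$(j+\delta)^2-j^2=\Delta$ has at most one solution $j$. So
Proposition~\ref{prop:dispersion} applies with $m=2$. On the other hand,
for $L\geq2\cdot3^n$ the gap $3^n$ has the $n+1$ representations
\[
\Bigl(\frac{3^{n-a}+3^a}2\Bigr)^2-\Bigl(\frac{3^{n-a}-3^a}2\Bigr)^2,
\qquad a=0,\ldots,n,
\]
so the gap multiplicities are unbounded as $L\to\infty$. $\diamond$
\end{remark}

\end{document}
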